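# Tough chordal graphs: the threshold for Hamiltonicity is 7/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $7/4$-tough chordal graph on at least three vertices is Hamiltonian. Bauer, Broersma, and Veldman constructed non-Hamiltonian chordal graphs of toughness arbitrarily close to $7/4$, so this is the optimal constant in Chvátal's toughness conjecture for chordal graphs. The best previous upper bound was $2$. The proof replaces the part of the graph behind a clique separator by a family of vertex sets, any system of representatives of which can be completed to a path cover of that part. As a by-product, we show that the toughness of a chordal graph can be computed in polynomial time.

## 1 Introduction

A basic way to certify that a graph has no Hamilton cycle is to exhibit a small vertex set whose removal leaves many components. Let $c(G)$ be the number of components of a graph $G$. We call $G$ *$t$-tough* if $|X|\ge t\cdot c(G-X)$ whenever $c(G-X)\ge2$, and the largest such $t$ is its *toughness*. Hamiltonian graphs are $1$-tough, and Chvátal [8] conjectured that some constant toughness forces a Hamilton cycle. For a given graph class, one would like to know the least such constant. It is $1$ for interval graphs [13] and $3/2$ for split graphs [15]; see the survey [2].

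For chordal graphs, the least constant has remained unknown. Chen, Jacobson, Kézdy, and Lehel [6] showed in 1998 that toughness $18$ suffices. Bauer, Broersma, and Veldman [3] then constructed, for every $\varepsilon>0$, a $(7/4-\varepsilon)$-tough chordal graph without a Hamilton path. The upper bound was lowered to $10$ by Kabela and Kaiser [12], to $5$ by Huang [11], and very recently to $2$ by Chen and Tang [7]. These three results also give Hamilton-connectedness. In this work, we close the gap for Hamilton cycles.

**Theorem 1.1.** *Let $G$ be a chordal graph on at least three vertices such that $|X|\ge\frac74(c(G-X)-1)$ for all $X\subseteq V(G)$. Then $G$ is Hamiltonian. In particular, every $7/4$-tough chordal graph on at least three vertices is Hamiltonian.*

Computing toughness is NP-hard in general [4] and polynomial on split graphs [18]. To our knowledge, the case of chordal graphs was open. A variant of our first step resolves it.

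**Theorem 1.2.** *The toughness of a chordal graph can be computed in polynomial time.*

| Graph class | Least toughness forcing a Hamilton cycle | Computing toughness |
|---|---|---|
| Chordal | $7/4$ [Theorem 1.1], previously in $[7/4,2]$ | polynomial [Theorem 1.2] |
| Split | $3/2$ [15] | polynomial [18] |

**The method and earlier ideas.** Our method resembles the treatment of disjoint paths on well-partitioned chordal graphs by Ahn, Jaffke, Kwon, and Lima [1]. There, routing paths through a tree of cliques reduces to choosing distinct boundary vertices from prescribed domains, since cliques supply all remaining edges. We work with spanning paths and arbitrary chordal graphs, where the domains, which we call *lists*, have to be constructed.

The closest work is [7], whose Lemma 3.1 encodes $2$-toughness as a Hall condition. Our Lemma 4.1 and Section 5 are weighted versions of that encoding, and [7] also uses exchanges along directed cycles. In [7], each vertex is allocated to one part of the graph. We let two parts share a vertex, and the main work is to keep this from creating short cycles. The exchanges that do so are in the spirit of Pósa's rotations [17] and of Kotzig's work on forbidden transitions [14].

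## 2 Preliminaries

A chordal graph has a simplicial vertex, and a tree decomposition whose bags are cliques [10]. The decomposition can be made *nice*, with any prescribed clique as its root bag; see [9]. At a node, we write $S$ for the bag and $C$ for the set of vertices that occur below it but not in $S$. Then $N(C)\subseteq S$. There are four kinds of nodes.

- At a *leaf*, $C=\emptyset$.
- An *introduce node* adds to $S$ a vertex without neighbors in $C$.
- A *forget node* moves one vertex from $S$ to $C$.
- A *join node* has two children with bag $S$, whose sets $C$ are disjoint and have no edges between them.

We give each vertex two *slots*, called *twins*, and write $\hat X$ for the set of slots of $X\subseteq V(G)$. Two distinct slots are *adjacent* if their vertices are equal or adjacent. A *pairing* is a set of disjoint pairs of slots, and a *matching* is a pairing of adjacent slots. The pairing $\pi_X$ consists of the twin pairs of $X$. A set $U$ is *closed* under a pairing if each slot of $U$ has a partner in $U$.

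We regard the union of a matching $F$ and a pairing $\mu$ as a multigraph, so a common pair is a cycle. If $F\cup\pi_{V(G)}$ is a single cycle and $|V(G)|\ge3$, then $G$ is Hamiltonian.

If $F\cup\mu$ is acyclic, let $\mu/F$ pair two slots not covered by $F$ whenever they are the ends of a path of $F\cup\mu$. For a matching $F'$ on such slots, the cycles of $F'\cup(\mu/F)$ correspond to those of $F\cup F'\cup\mu$. This lets us choose matchings *in turn*. Joining paths cyclically gives the following.

**Observation 2.1.** Let $\mu$ be a perfect pairing of $U\ne\emptyset$, and let $F$ be a matching in $U$ with $F\cup\mu$ acyclic. If the slots of $U$ not covered by $F$ belong to a clique, then $F$ extends to a perfect matching of $U$ that forms a single cycle with $\mu$.

## 3 Families of lists

A *list* is a nonempty vertex set, and a *family* is a multiset of lists. We use $+$ and $-$ for adding and removing members. Let $L(\mathcal A)$ be the union of the lists of $\mathcal A$, and let $\mathcal A^+=\mathcal A+L(\mathcal A)$. We abbreviate $L(\mathcal A_i)$ to $L_i$.

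An *assignment* maps the lists injectively to slots, each list to a slot of one of its vertices. Its image is a *base on $I$* if it contains $\hat I$. The *surplus* of a vertex set $Y$ is
$$\sigma_{\mathcal A}(Y)=|\{D\in\mathcal A: D\cap Y\neq\emptyset\}|-2|Y|.$$
We say that $\mathcal A$ has *surplus at least $k$ on $I$* if $\sigma_{\mathcal A}(Y)\ge k$ for all nonempty $Y\subseteq I$.

- $\mathcal A$ is *cyclic on $I$* if $|\mathcal A|$ is even and, for every base $U$ on $I$ and every perfect pairing $\mu\supseteq\pi_I$ of $U$, some perfect matching of $U$ forms a single cycle with $\mu$.
- $\mathcal A$ is *$K$-open on $I$* if, for every base $U$ on $I$ and every pairing $\mu\supseteq\pi_I$, some matching $F$ in $U$ covers the slots of $I\setminus K$ and has $F\cup\mu$ acyclic. *Open* means $\emptyset$-open.
- A *bundle on $I$* is a nonempty family that is cyclic and has surplus at least $1$ on $I$.

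A family that is cyclic on $I$ is cyclic on every superset of $I$. A family that is open on $I$ is $K$-open on $I+w$ for $w\in K$.

**Lemma 3.1.** *Let $\mathcal A$ have surplus at least $k\ge0$ on $I$, let $U$ be the image of an assignment, and let $h\in\hat I\setminus U$. Then $U+h-s$ is the image of an assignment for at least $k+1$ slots $s\in U\setminus\hat I$. In particular, the union of $\hat I$ with any image contains a base on $I$.*

*Proof.* Draw an arc $p\to q$ if the list on slot $q$ contains the vertex of $p$. Let $H$ be the set of slots reachable from $h$ within $\hat I$. At least $|H|+k$ lists meet the vertices of $H$, and $|H|-1$ of them lie on $H$. The others lie outside $\hat I$. Shifting lists along a directed path frees the slot of any one of them. Repetition gives the last statement. $\square$

**Lemma 3.2.** *Let $K$ be a clique, and let $\mathcal A$ be $K$-open with surplus at least $0$ on $I$. Every nonempty family $\mathcal B\supseteq\mathcal A$ of even size with $L(\mathcal B)\subseteq I\cup K$ is cyclic on $I$.*

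*Proof.* By Lemma 3.1, a base of $\mathcal B$ contains a base of $\mathcal A$. Apply openness and Observation 2.1. $\square$

**Lemma 3.3.** *Let $\mathcal A$ be cyclic on $I$, and let $\mu\supseteq\pi_I$ be a pairing.*

1. *A base that is not closed has a perfect matching $F$ with $F\cup\mu$ acyclic.*
2. *If $\mathcal A$ is a bundle, then every base of $\mathcal A^+$ contains two distinct bases of $\mathcal A$, and at least one is not closed. Hence $\mathcal A^+$ is open.*
3. *Let $U$ be a base that is not closed, and let $U'$ be a disjoint base of a family cyclic on $I'$. If $\mu\supseteq\pi_{I'}$ is a perfect pairing of $U\cup U'$, then some perfect matching of $U\cup U'$ forms a single cycle with $\mu$.*

*Proof.* (1) Restrict $\mu$ to the base and extend it to a perfect pairing. At least one pair is added, and deleting the added pairs breaks the resulting cycle.

(2) Consider an assignment of $\mathcal A^+$. If the extra list is on $\hat I$, Lemma 3.1 gives two bases. Otherwise, deleting it gives one base. Swap it with a list of $\mathcal A$ containing the vertex of its slot. This gives a second base or the previous case. If $U-s$ is closed and $s'\in U-s$, then the partner of $s'$ shows that $U-s'$ is not closed.

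(3) Choose $F$ on $U$ by (1), and apply the definition to $U'$ and $\mu/F$. $\square$

### 3.1 Exchanges

Families $\mathcal A_1$ on $I_1$ and $\mathcal A_2$ on $I_2$ are *separated* if $I_1\cap I_2=L_1\cap I_2=L_2\cap I_1=\emptyset$. By choosing matchings in turn, the sum of separated open families is open on $I_1\cup I_2$.

Disjoint bases $U_1,U_2$ of the two families are *valid* for $\mu$ if none of $U_1$, $U_2$, $U_1\cup U_2$ is closed. For bundles, validity is equivalent to having perfect matchings $F_1,F_2$ with $F_1\cup F_2\cup\mu$ acyclic. Necessity is clear. For sufficiency, apply Lemma 3.3(1) in turn, treating last a base that has a slot without a partner in $U_1\cup U_2$.

**Lemma 3.4.** *Let $\mathcal A_1,\mathcal A_2$ be separated, $C\supseteq I_1\cup I_2$, and $\mu\supseteq\pi_C$. Let an assignment $\alpha$ give valid bases $U_1,U_2$, let $h\in\hat C$ be unused, and put $\Omega=(U_1\cup U_2)+h$. Then one of the following holds.*

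*(a) For some $s\notin\hat C$, an assignment with image $\Omega-s$ gives valid bases and agrees with $\alpha$ on all slots outside $\hat C+s$.*

*(b) There is a set $H\subseteq\hat C\cap\Omega$ containing $h$, with vertex set $Y$, such that each $\mathcal A_i$ has at most one list that meets $Y$ and is assigned by $\alpha$ outside $H$. Call its slot $s$ the exit of $\mathcal A_i$. Among the assignments with image $\Omega-s$ that agree with $\alpha$ outside $H+s$, none gives valid bases, and in one of them $\Omega-s$ or the image of $\mathcal A_i$ is closed.*

*In case (b), if there are $e$ exits, then $\sigma_{\mathcal A_1+\mathcal A_2}(Y)=|H|-1+e-2|Y|\le e-1$.*

*Proof.* An assignment with image $\Omega-p$ has *hole* $p$. It is *admissible* if it gives valid bases, or if $p\in\hat I_i$ and the image of $\mathcal A_{3-i}$ is not closed. Choose a maximal $H\subseteq\hat C\cap\Omega$ containing $h$ such that each $p\in H$ is the hole of an admissible assignment agreeing with $\alpha$ outside $H$. Assume that (a) fails.

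Let $D\in\mathcal A_i$ meet $Y$, with $s=\alpha(D)\notin H$. By maximality and the failure of (a), no admissible assignment with hole $s$ agrees with $\alpha$ outside $H+s$. Take an admissible assignment from the definition of $H$ whose hole belongs to a vertex of $D$, and move $D$ to the hole. The image of $\mathcal A_{3-i}$ is unchanged and is not closed. As the result is not admissible, $s\notin\hat I_i$, and $\Omega-s$ or the new image of $\mathcal A_i$ is closed. Call this closed set $Z(s)$.

The slot $s$ has no partner in $H$. Such a partner would be its twin, and exchanging the twins would give an admissible assignment with hole $s$.

Suppose that $\mathcal A_i$ has two exits $s,s'$. Then $s'\in Z(s)$, so $s'$ has a partner $p\in Z(s)$. As $p\notin H\cup\{s,s'\}$, it carries the same list in both assignments. Since $s'\notin Z(s')$, we have $p\notin Z(s')$. Thus $Z(s')\ne\Omega-s'$, and $p$ carries a list of $\mathcal A_{3-i}$, which forces $Z(s)=\Omega-s$. Exchanging the roles of $s$ and $s'$ gives a contradiction. $\square$

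An assignment of $\mathcal A_1+\mathcal A_2$ *links* a vertex if each family uses one of its slots. A nonempty set $Y$ is *tight* for a family if its surplus is $0$ and all its nonempty proper subsets have positive surplus.

**Lemma 3.5.** *Consider an assignment of $\mathcal A_1+\mathcal A_2$ using all of $\hat Y$, where $Y$ meets both $L_1$ and $L_2$ and has surplus $1$. Suppose that all nonempty subsets of $Y$ have positive surplus. Then either the lists on $\hat Y$ can be permuted to link a vertex of $Y$, or, up to exchanging the families, there are disjoint $Y_1,Y_2\subseteq Y$ such that*

- *$Y_1$ is tight for $\mathcal A_1$ and meets $L_2$;*
- *$Y_2$ misses $L_1$, and is empty or has surplus $1$;*
- *exactly $2|Y_2|+1$ lists of $\mathcal A_2$ meet $Y_1\cup Y_2$, and one of them is assigned outside $\hat Y$.*

*Proof.* Suppose that no permutation links a vertex. Then each vertex of $Y$ is *owned* by one family. Exactly one list $D$ meeting $Y$ is assigned outside $\hat Y$. For distinct $y,y'\in Y$, draw an arc $y\to y'$ if a list containing $y$ is assigned to $y'$. Shifting lists around a directed cycle with both owners would link a vertex. So each strong component has a single owner.

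Call a vertex *mixed* if it lies in a list of the family that does not own it. There is a mixed vertex, as otherwise $Y$ splits into two sets that meet different families, and has surplus at least $2$. Choose a strong component $Y_1$ with a mixed vertex from which no other such component is reachable. Say that $\mathcal A_1$ owns it.

Let $R_i$ consist of the vertices outside $Y_1$ that are reachable from $Y_1$ and owned by $\mathcal A_i$. They are not mixed, and no arc leaves $R_i$. So if $R_i\neq\emptyset$, its positive surplus forces $D$ to meet $R_i$ and belong to $\mathcal A_i$.

Some list of $\mathcal A_2$ meets $Y_1$, and every such list is $D$ or is assigned to $R_2$. Hence $D\in\mathcal A_2$ and $R_1=\emptyset$. All lists of $\mathcal A_1$ meeting $Y_1$ are therefore assigned to $Y_1$, and strong connectivity makes $Y_1$ tight. Take $Y_2=R_2$. $\square$

A list is *near* $Y$ for $\mathcal A$ if it is contained in the union of the lists of $\mathcal A$ that meet $Y$.

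**Lemma 3.6.** *Suppose that $Y$ is tight for $\mathcal A$ and $D$ is near $Y$, or that $Y$ is tight for $\mathcal A+D$ and meets $D$. If $U\supseteq\hat Y$ is the image of an assignment of $\mathcal A+D$, then for every $h\in\hat Y$, the set $U-h$ is the image of an assignment of $\mathcal A$.*

*Proof.* We may assume that $D$ is on $\hat Y$. In the second case this is forced. In the first, if it is not, then all lists of $\mathcal A$ meeting $Y$ are on $\hat Y$, and we swap $D$ with one of them. By tightness and Hall's theorem, the other $2|Y|-1$ lists on $\hat Y$ can be assigned to $\hat Y-h$. $\square$

**Lemma 3.7.** *Let $\mathcal A$ on $I_1$ and $\mathcal Q+T$ on $I_2$ be separated cyclic families with $L(\mathcal A)\in\mathcal A$, and let $C\supseteq I_1\cup I_2$. If $Y\subseteq C$ is tight for $\mathcal A$, meets $T$, and misses $L(\mathcal Q)$, then $\mathcal A^++\mathcal Q$ is cyclic on $C$.*

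*Proof.* In a base on $C$, the image $U$ of $\mathcal A^+$ contains $\hat Y$. Let $h$ be a slot of a vertex in $Y\cap T$. By Lemma 3.6, $U-h$ is a base of $\mathcal A$. Assign $T$ to $h$. The twin of $h$ shows that $U-h$ is not closed, so Lemma 3.3(3) applies. $\square$

### 3.2 Pairs and triples

Separated bundles $\mathcal A_1,\mathcal A_2$ form a *pair on* $C\supseteq I_1\cup I_2$ if their sum has surplus at least $1$ on $C$, and every $Y\subseteq C$ meeting both $L_1$ and $L_2$ has surplus at least $2$.

**Lemma 3.8.** *Given a pair on $C$ and bases $U_1,U_2$ valid for $\mu\supseteq\pi_C$, some matching $F$ in $U_1\cup U_2\cup\hat C$ covers $\hat C$ and has $F\cup\mu$ acyclic. In particular, $\mathcal A_1^++\mathcal A_2^+$ is open on $C$.*

*Proof.* The definition of a pair excludes outcome (b) of Lemma 3.4. Repeating outcome (a) gives valid bases covering $\hat C$. For the last statement, obtain valid bases by applying Lemma 3.3 in turn. $\square$

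Let $\mathcal A_1,\mathcal A_2$ be a pair on $C_0$, and let $K$ be a clique disjoint from $C_0$. We consider two extensions.

- A *plain* extension is $\mathcal N=\mathcal A_1^++\mathcal A_2^++\mathcal A_3^+$, where $\mathcal A_3$ is a bundle on $I_3$, separated from $\mathcal A_1+\mathcal A_2$ on $C_0$.
- A *padded* extension is $\mathcal N=\mathcal A_1^++\mathcal A_2^++P$, where $P=C_0\cup K$. Here we put $I_3=\emptyset$.

In both cases we require $L(\mathcal N)\subseteq C_0\cup I_3\cup K$. Let $C\supseteq C_0\cup I_3$. In the padded case, $\mathcal A_i$ is *exhausted* if some nonempty $Y\subseteq C$ misses $L_{3-i}$ and has $\sigma_{\mathcal A_i}(Y)\le0$. We call $\mathcal N$ a *triple on $C$* if it has surplus at least $2$ on $C$ and, in the padded case, at most one bundle is exhausted.

**Lemma 3.9.** *A triple on $C$ is open on $C$.*

*Proof.* Let $U$ be a base on $C$, and let $\mu\supseteq\pi_C$. Restricting and then extending $\mu$, we may assume that it pairs all of $U$ except one slot $m$.

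In the padded case, we replace $P$ by $K$. By Lemma 3.1 for $\mathcal A_1^++\mathcal A_2^+$ on $C_0$, the set $U$ remains a base. The surplus stays at least $2$, since subsets of $C_0$ have this surplus without $P$.

Fix an assignment with image $U$, and choose $k$ such that $\mathcal A_k^+$ does not use $m$. If the padding list uses $m$, choose $\mathcal A_k$ not exhausted. Put $\mathcal E=\mathcal N-\mathcal A_k^+$, on the union of the other sets $I_i$.

*Claim. For some $s\notin\hat C$, the families $\mathcal A_k,\mathcal E$ have valid bases with union $U-s$ such that $\mathcal E$ uses $m$.*

Lemma 3.3(2) gives valid bases with union $U-h$, leaving the assignment of $\mathcal E$ unchanged. We may assume $h\in\hat C$ and apply Lemma 3.4. Outcome (a) proves the claim, where $s\ne m$ because $U-m$ is closed.

Consider outcome (b). As $\mathcal A_k+\mathcal E$ has surplus at least $1$, there are two exits, $H=\hat Y$, and $Y$ has surplus exactly $1$. The exit of $\mathcal E$ is $m$, since no closed set contains $m$. Apply Lemma 3.5 to the assignment given by (b) whose hole is the exit of $\mathcal A_k$. A link would make the bases valid, contrary to (b). So we obtain $Y_1,Y_2$, where $Y_1$ is tight for $\mathcal A_k$, since the list outside $\hat Y$ is the one on $m$.

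Nonempty subsets of $C$ missing $L_k$ have surplus at least $2$, so $Y_2=\emptyset$. Thus the list on $m$ is the only list of $\mathcal E$ meeting $Y_1$. A set meeting one list of some $\mathcal A_i^+$ meets two. Hence $m$ carries the padding list, and $Y_1$ shows that $\mathcal A_k$ is exhausted. This contradicts the choice of $k$ and proves the claim.

Let $\bar s$ be the partner of $s$. Replace $\{s,\bar s\}$ by $\{\bar s,m\}$ to obtain a perfect pairing $\mu'$ of $U-s$. The base of $\mathcal A_k$ is still not closed. Starting with it, use Lemma 3.3 in turn to choose disjoint bases of all the bundles, with perfect matchings that together are acyclic with $\mu'$.

Keep the matching $F_3$ of $\mathcal A_3$, which is empty in the padded case. Apply Lemma 3.8 on $C_0$ with the pairing $\mu'/F_3$. We get a matching in $U-s$ that is acyclic with $\mu'$ and covers all slots outside $\hat K$. Extend it to a single cycle by Observation 2.1. Returning from $\mu'$ to $\mu$ breaks this cycle. $\square$

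## 4 Hamilton cycles

We now prove Theorem 1.1. In Subsection 4.1 we turn toughness into a budget from which lists can be bought. In Subsection 4.2 we define the families to be bought at each node of a nice decomposition, and derive the theorem from three lemmas. These are proved in Subsections 4.3 and 4.4. At each node, we write $V^*=C\cup S$.

### 4.1 The budget

A *coin* is a subset of $V^*$ of weight $1/2$. For a multiset of coins, let $\omega(X)$ be the weight of those contained in $X$, and let $\omega=\omega(V^*)$. Let $c_C(X)$ be the number of components of $G-X$ contained in $C$.

**Lemma 4.1.** *Each node has a multiset of coins, containing the sum of the multisets of its children, such that:*

1. *for every $X\subseteq V^*$ there is $X'\subseteq V^*$ with $X'\cap S=X\cap S$ and $\omega(X)-2|X|\le\frac72c_C(X')-2|X'|$;*
2. *every nonempty $Y\subseteq C$ meets coins of total weight at least $2|Y|+\frac72$.*

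*Proof.* Leaves have no coins, and we add none at introduce and join nodes. There (2) is inherited. For (1), add the introduced vertex to $X'$ if it lies in $X$, or take the union of the two sets $X'$.

At a node forgetting $w$, add as few copies of $V^*$ as are needed for (2). Then (1) is inherited, unless a coin was added and $X=V^*$. In that case, some $Y\ni w$ satisfies (2) with equality. Apply (1) at the child to $V^*\setminus Y$. The resulting set $X'$ contains $S$ but not $w$, so the component of $w$ in $G-X'$ is an additional component contained in $C$. Therefore
$$\tfrac72c_C(X')-2|X'|\ge\tfrac72+\omega(V^*\setminus Y)-2|V^*\setminus Y|=\omega-2|V^*|.\qquad\square$$

A node *pays for* a formal sum $\sum a_iD_i$ if it has disjoint collections of coins, the $i$-th of weight $a_i$ and consisting of subsets of $D_i$. Payment survives enlarging the sets, and unused coins can always pay for $V^*$.

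Suppose that a node pays for $\mathcal A+\mathcal R$, where $\mathcal R$ has weight $\rho\ge0$ and its sets miss a nonempty $Y\subseteq C$. Counting the coins that miss $Y$ and those that meet $Y$ gives
$$\omega\ge|\mathcal A|+\rho+\tfrac72-\sigma_{\mathcal A}(Y).\tag{$*$}$$

### 4.2 States

All sets in a state are subsets of $V^*$. A node with $C=\emptyset$ has the *empty state*. A *single state* is a bundle $\mathcal A$ on $C$, with $L=L(\mathcal A)$, designated as one of five kinds.

- **Capped.** $L\in\mathcal A$, and the node pays for $\mathcal A+\frac32L$. If $\mathcal A$ has surplus at least $2$ on $C$, it even pays for $\mathcal A+L+\frac12L(\mathcal A-L)$.
- **Spread.** The node pays for $\mathcal A+\frac12(D_1+\dots+D_4)$, where the $D_i$ are members of $\mathcal A$, not all the same member.
- **Rich.** The node pays for $\mathcal A+\frac32L$, and $\omega\ge|\mathcal A|+3$.
- **Hinged.** There are $L\subseteq B\subseteq T$ such that $\mathcal A+B+T$ is cyclic on $C$, and the node pays for $\mathcal A+L+B+T$.
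- **Twofold.** $\mathcal A=\mathcal B^++L$, and there are $L(\mathcal B)\subseteq B\subseteq T\subseteq L$ such that $\mathcal A'=\mathcal B+B+T$ is also a bundle on $C$. The node pays for $\mathcal B^++B+T+\frac12L$. Hence it pays for either of $\mathcal A+B+\frac12L$ and $\mathcal A'+B+\frac12L$.

A *pair state* is a pair on $C$ whose bundles come from capped, spread, or twofold states at the two children of a join node, at or below the current node. These children are its *sides*, and they pay with disjoint coins. A twofold side contributes $\mathcal A'$ if the other side is spread, and $\mathcal A$ otherwise. In all cases, the sides together pay for $\mathcal A_1^++\mathcal A_2^++\frac12(D+D')$ with $D,D'\in\{L_1,L_2\}$.

A *triple state* is a triple $\mathcal N$ on $C$ satisfying one of the following.

- (T1) It is plain, and the node pays for $\mathcal N$ and three halves of its members.
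- (T2) It is padded, and the node pays for $\mathcal N+\frac12(D+D'+P)$ with $D,D'\in\{L_1,L_2\}$.
- (T3) It is padded, and its bundles come from the two children of a join node. The bundle $\mathcal A_1$ is hinged with sets $B,T$, we have $L_2\in\mathcal A_2$, and the node pays for $\mathcal N+B+\frac12L_2$.

Each state has a *main family* $\mathcal N$, shown below. It is paid for and has surplus at least $2$ on $C$. By Lemmas 3.3, 3.8, and 3.9, it is open on $C$. In the last column, members may be repeated.

| State | $\mathcal N$ | Size | Paid for in addition |
|---|---|---|---|
| empty | $\emptyset$ | even | nothing |
| single, not hinged | $\mathcal A^+$ | odd | one half of a member |
| hinged | $\mathcal A^+$ | odd | weight $2$ |
| pair | $\mathcal A_1^++\mathcal A_2^+$ | even | two halves of members |
| triple | $\mathcal N$ | odd | three halves of members |

We prove that a node has a state in each of the following cases.

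- (Lemma 4.3) It is a join node whose children have states.
- (Lemma 4.4) It is a forget node whose child has an empty, single, or triple state.
- (Lemma 4.5) It is a forget node whose child has a pair state.

These lemmas imply the main theorem.

*Proof of Theorem 1.1.* Let $r$ be a simplicial vertex, and take a nice decomposition of $G-r$ with root bag $N(r)$. No set $C$ contains a neighbor of $r$, so $N(C)\subseteq S$ also holds in $G$. Leaves have the empty state, and introduce nodes keep the state of their child. By the three lemmas, the root has a state, with main family $\mathcal N$.

For $X'\subseteq V(G)-r$, the component of $r$ gives $c_C(X')\le c(G-X')-1$. By the hypothesis and Lemma 4.1(1), $\omega(X)\le2|X|$ for all $X$. As $\mathcal N$ is paid for, Hall's theorem gives an assignment, and Lemma 3.1 gives a base on $C$. Openness gives a matching that covers $\hat C$ and is acyclic with $\pi_{V(G)}$. The remaining vertices form the clique $N[r]$, so Observation 2.1 gives a Hamilton cycle. $\square$

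### 4.3 Join nodes

We will often return to a capped state as follows.

**Lemma 4.2.** *Let $K\supseteq S$ be a clique. Let $\mathcal M$ be a family of subsets of $V^*$ that is paid for, $K$-open, and of surplus at least $0$ on $C$. The node has a capped state if either*

- *$|\mathcal M|$ is odd, the node pays for $\mathcal M+\frac12L(\mathcal M)$, and $\omega\ge|\mathcal M|+\frac52$; or*
- *$|\mathcal M|$ is even and $\omega\ge|\mathcal M|+\frac72$.*

*Proof.* Add one or two copies of $V^*$, respectively, and apply Lemma 3.2. $\square$

**Lemma 4.3.** *If both children of a join node have states, then so does the node.*

*Proof.* If one state is empty, keep the other. Otherwise, let $\mathcal M$ be the sum of the two main families. They are separated, so $\mathcal M$ is open with surplus at least $2$ on $C$.

Suppose that both states are single. Their bundles form a pair on $C$, and neither is exhausted.

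- If neither state is rich or hinged, we obtain a pair state.
- If each is rich or hinged, then $\omega\ge|\mathcal M|+4$, and Lemma 4.2 applies.
- If exactly one is, add $P=V^*$. When that state is rich, we obtain (T2). When it is hinged, the coins for $T$ pay for $P$. We then obtain (T2) if the other state is spread, and (T3) otherwise.

The remaining combinations follow from the table.

- A pair and a single state that is not hinged give (T1).
- For two pairs, two triples, or a triple and a single state that is not hinged, $|\mathcal M|$ is even. At least four halves of members are paid for, with both children contributing. By Lemma 3.2, $\mathcal M$ is a spread bundle.
- For a pair with a triple or a hinged state, the first case of Lemma 4.2 applies.
- For a triple with a hinged state, its second case applies. $\square$

### 4.4 Forget nodes

Consider a node forgetting $w$. Its child has bag $K=S+w$ and forgotten set $C-w$. The main family $\mathcal N$ of the child is $K$-open on $C$. Let $u$ be the minimum of $\sigma_{\mathcal N}$ over the nonempty subsets of $C$.

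If $u\le0$, choose $j\in\{1-u,2-u\}$ with $|\mathcal N|+j$ even. By Lemma 3.2 on $C-w$, the family $\mathcal N+jV^*$ is cyclic, so it is a bundle on $C$. By $(*)$, $\omega\ge|\mathcal N|+j+\frac32$. This bundle is capped, because either $j\ge2$ or its minimum surplus is $1$. **From now on, we assume $u\ge1$.**

**Lemma 4.4.** *If the child has an empty, single, or triple state, then the node has a state.*

*Proof.* The empty state has $u=-2$ and was treated above.

**Case 1 (single state).** If $\mathcal A$ has surplus at least $1$ on $C$, keep the state. In the twofold case, every nonempty subset of $C$ then meets $L(\mathcal B)$, so $\mathcal A'$ has the same surplus as $\mathcal A$.

Otherwise $u=1$, and $(*)$ gives $\omega\ge|\mathcal N|+\frac52$. If the state is not hinged, Lemma 4.2 applies. If it is hinged, then $\mathcal A^++V^*$ is a bundle by Lemma 3.2. It is twofold, with $\mathcal B=\mathcal A$ and the same $B,T$.

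**Case 2 (triple state).** By Lemma 4.2, we may assume $\omega\le|\mathcal N|+2$. Then $u\ge2$ by $(*)$. We keep the state, unless it is padded and both bundles are now exhausted, by sets $Y_1$ and $Y_2$.

In that case, the node pays for $\mathcal N+\frac12L_i$ for some $i$. The set $Y_{3-i}$ misses $L_i$ and has $\sigma_{\mathcal N}(Y_{3-i})\le2$. So $(*)$ gives $\omega=|\mathcal N|+2$.

For (T2), put $\mathcal A=\mathcal N-P$. It is cyclic on $C_0$ by Lemmas 3.8 and 3.2, and hence a bundle on $C$. The family $\mathcal A+P+V^*$ is cyclic on $C$ by Lemma 3.2. The node pays for $\mathcal A+\frac12(D+D')+P+V^*$. So $\mathcal A$ is hinged, with $B=P$ and $T=V^*$.

For (T3), take $Y_2$ minimal. As $u\ge2$, it is tight for $\mathcal A_2$. It meets $B$, as otherwise $(*)$ gives $\omega\ge|\mathcal N|+\frac52$. Put $\mathcal Q=\mathcal A_1+(B\setminus Y_2)$. Every base of $\mathcal Q+T$ is a base of $\mathcal A_1+B+T$, so $\mathcal Q+T$ is cyclic on $I_1$. By Lemma 3.7, $\mathcal A=\mathcal A_2^++\mathcal Q$ is cyclic on $C$.

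This family arises from $\mathcal N-P$ by enlarging $L_1$ to $B\setminus Y_2$, so it is a bundle. The node pays for $\mathcal A+B+\frac12L_2$, where $B\cup L_2=L(\mathcal A)$, and $\omega=|\mathcal A|+3$. So $\mathcal A$ is rich. $\square$

**Lemma 4.5.** *If the child has a pair state, then the node has a state.*

*Proof.* Write $a=|\mathcal A_1|+|\mathcal A_2|$ and $\sigma=\sigma_{\mathcal A_1+\mathcal A_2}$.

Suppose that $\omega\ge a+\frac92$. Add $P=V^*$, with $C_0=C-w$. The surplus becomes at least $2$. Every set exhausting a bundle contains $w$, and $w\in L_1\cup L_2$ since $u\ge1$. So at most one bundle is exhausted, and we obtain (T2).

We may thus assume $\omega\le a+4$, and then $u\ge2$ by $(*)$. Hence $\sigma\ge0$ on nonempty subsets of $C$, and $\sigma\ge1$ on those that miss $L_1$ or $L_2$. If the bundles form a pair on $C$, keep the state. Otherwise, some $Y\subseteq C$ meets both $L_1$ and $L_2$ and has $\sigma(Y)\le1$.

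*Claim. Let $\mathcal M=\mathcal A_1+D+\mathcal A_2$ with $D\subseteq L_1$. Suppose that every base of $\mathcal M$ on $C$ splits into images $U$ of $\mathcal A_1+D$ and $U_2$ of $\mathcal A_2$ such that either*

- *some vertex of $C$ is linked, or*
- *some $y\in C\cap L_2$ has both slots in $U$, and $U-h$ is a base of $\mathcal A_1$ for a slot $h$ of $y$.*

*Then $\mathcal M$ is $K$-open on $C$.*

Let $\mu\supseteq\pi_C$. By Lemma 3.8 on $C-w$, it suffices to find valid bases within $U\cup U_2$. If $U_2$ is not closed, apply Lemma 3.3 to $U_2$ and then to $U$, which is a base of $\mathcal A_1^+$. If $U_2$ is closed, the second alternative holds. By Lemma 3.3(2), $U_2+h-s$ is a base of $\mathcal A_2$ for some $s\ne h$. This base and $U-h$ are valid: they link $y$, and their union contains the partner of $s$ but not $s$. This proves the claim.

**Case 1 (we can choose $Y$ with $\sigma(Y)=0$).** Let $\mathcal M=\mathcal A_1^++\mathcal A_2$. It has surplus at least $1$ on $C$, with equality at $Y$. Given a base on $C$, apply Lemma 3.5 to $\mathcal A_1^+$ and $\mathcal A_2$.

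If no link is obtained, the tight set is tight for $\mathcal A_1^+$. Indeed, the other outcome requires a set that meets exactly one list of $\mathcal A_1^+$, or a set that misses $L_2$ and has surplus $1$ in $\mathcal N$. Neither exists. So Lemma 3.6 gives the second alternative of the claim.

Thus $\mathcal M$ is $K$-open. The node pays for $\mathcal M+L_2$, and $\omega\ge|\mathcal M|+\frac52$ by $(*)$. Lemma 4.2 applies.

**Case 2 ($\sigma\ge1$ on all nonempty subsets of $C$).** If every base of $\mathcal A_1+\mathcal A_2$ on $C$ has an assignment linking a vertex of $C$, then this family is a bundle by Lemma 3.3(3). The node pays for $\mathcal A_1+\mathcal A_2+3(L_1\cup L_2)$, so the bundle is rich.

Otherwise, Lemma 3.5 gives sets $Y_1,Y_2$, where we may assume that $Y_1$ is tight for $\mathcal A_1$. Call $\mathcal A_2$ *pinched* if some nonempty $Y'\subseteq C$ misses $L_1$ and has $\sigma(Y')=1$. If it is not pinched, then it has surplus at least $2$ on $I_2$, and $Y_2=\emptyset$. In that case exactly one of its lists meets $Y_1$, and $\sigma(Y_1)=1$.

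We first show that side 1 pays for $\mathcal A_1+D$ with $D$ near $Y_1$. If $L_1\in\mathcal A_1$, take $D=L_1$. Otherwise side 1 is spread. If two of its four sets $D_i$ meet $Y_1$, take their union. Suppose that three of them miss $Y_1$.

- If $\mathcal A_2$ is pinched, apply $(*)$ to $Y'$ with $\mathcal R=2L_1$.
- If not, side 2 pays for an additional half on a set missing $Y_1$. This set is $L(\mathcal A_2-L_2)$ if the side is capped, one of its sets $D_i$ if it is spread, and $B$ if it is twofold, since it then contributes $\mathcal A'$. Apply $(*)$ to $Y_1$ with $\rho=\frac32+\frac12$.

Both cases give $\omega\ge a+\frac92$, a contradiction. So $D$ exists.

*Subcase 2a ($\omega\ge a+\frac72$).* Let $\mathcal M=\mathcal A_1+D+\mathcal A_2$. In a base on $C$, the family $\mathcal A_2$ uses all of $\hat Y_2$, and so at most one slot of $Y_1$. If it uses one, a vertex is linked. If it uses none, Lemma 3.6 gives the second alternative of the claim. The node pays for $\mathcal M+L_2$, so Lemma 4.2 applies.

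*Subcase 2b ($\omega\le a+3$).* Each side pays for weight at least $\frac32$ beyond its bundle, and a spread side pays for weight $2$. So neither side is spread. Hence $L_i\in\mathcal A_i$, side $i$ pays for $\mathcal A_i+\frac32L_i$, and $\omega=a+3$. If $\mathcal A_2$ were pinched, $(*)$ would give $\omega\ge a+4$. So it is not pinched, and $L_2$ is its only member meeting $Y_1$.

Put $\mathcal Q=\mathcal A_2-L_2$ and $\mathcal A=\mathcal A_1^++\mathcal Q$. By Lemma 3.7, $\mathcal A$ is cyclic on $C$. It is a bundle: sets meeting $L_1$ lose no surplus compared with $\sigma$, and all other nonempty sets have $\sigma\ge2$ and lose at most $1$.

Suppose that side 2 is capped. Then the node pays for
$$\mathcal A+\tfrac12L_1+\tfrac12L(\mathcal Q)+2L_2 .$$
So $\mathcal A$ is hinged with $B=T=L_1\cup L_2$, provided that $\mathcal A+2B$ is cyclic on $C$. By Lemma 3.1, a base of $\mathcal A+2B$ consists of a base of $\mathcal A$ and two more slots. If one of them belongs to $L(\mathcal A)$, it is a base of $\mathcal A^++V^*$. Otherwise both belong to $L_2$, and it is a base of $\mathcal A+2L_2=\mathcal N$. Both families are cyclic on $C$ by Lemma 3.2.

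Finally, suppose that side 2 is twofold, so that $\mathcal Q=\mathcal B^+$. The set $Y_1$ meets $B$, as otherwise $(*)$ gives $\omega\ge a+\frac72$. Enlarge $L(\mathcal B)$ to obtain $\mathcal Q'=\mathcal B+(B\setminus Y_1)$. Then $\mathcal Q'+T$ is cyclic on $I_2$, because $\mathcal B+B+T$ is. By Lemma 3.7, $\mathcal A_1^++\mathcal Q'$ is cyclic on $C$, and its surplus is at least that of $\mathcal A$. It has $a$ members and union $L_1\cup B$, and the node additionally pays for $\frac12L_1+B$. So it is a rich bundle. $\square$

## 5 Algorithmic application

The construction of Lemma 4.1 can be made exact, for arbitrary weights. Cao and Li [5] use a related dynamic program, with supermodular maximization over a clique tree, for cluster vertex deletion.

*Proof of Theorem 1.2.* Fix a vertex $r$, rational weights $t_v\ge0$, and a nice decomposition of $G$ with root bag $\{r\}$. The *top* of a connected subset of $C$ is its vertex forgotten closest to the root. For $A\subseteq S$, put
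$$f(A)=\max_{X\subseteq C}\Big(\sum_Q t_{\mathrm{top}(Q)}-|X|\Big),$$
where $Q$ ranges over the components of $G-(X\cup A)$ contained in $C$. We construct coins, now of arbitrary nonnegative weights, such that
$$f(A)=\max_{X\subseteq C}\big(\omega(X\cup A)-|X|\big)\quad\text{for all }A\subseteq S.$$
The right-hand side is a maximum closure problem, which is solved by one minimum cut [16].

No new coins are needed at leaves, introduce nodes, or join nodes. Consider a node forgetting $w$, whose child has the function $f_0$. As $S+w$ is a clique,
$$f(A)=\begin{cases}\max\{f_0(A),\,f_0(A+w)-1\}&\text{if }A\ne S,\\ \max\{f_0(S)+t_w,\,f_0(S+w)-1\}&\text{if }A=S.\end{cases}$$
The old coins give the right value for $A\neq S$, and at most $f(S)$ for $A=S$. Compute $f(S)$ with two minimum cuts, and add the coin $V^*$ of weight $f(S)+|C|-\omega\ge0$. This corrects the value at $S$ and changes no other. All numbers have polynomial size.

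To test $t$-toughness for $t>0$, put $n=|V(G)|$ and $M=2tn$. Try all distinct vertices $r,q$, with $t_q=t+M$ and $t_v=t$ otherwise. At the root, $f(\emptyset)>M-t$ holds exactly when some $X\not\ni r$ satisfies $|X|<t\cdot c(G-X)$ and makes $q$ the top of a component not containing $r$. Thus $G$ is $t$-tough if and only if this fails for all $r,q$. The toughness of a noncomplete graph is one of $O(n^2)$ fractions, so we can compute it. $\square$

## 6 Conclusions

We showed that $7/4$ is the least toughness that forces a Hamilton cycle in a chordal graph, and that toughness is computable in polynomial time on this class.

Our proof does not prescribe the ends of a Hamilton path. For Hamilton-connectedness, the threshold therefore remains between $7/4$ and the bound $2$ of [7], and we ask whether it is also $7/4$. It would also be interesting to turn the exchanges of Section 3 into a fast algorithm that finds the Hamilton cycle.
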